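\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textit{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fr}{\mathfrak}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A shorter path from homogeneous metric spaces to Lie groups}
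\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of Cowling, Kivioja, Le Donne, Nicolussi Golo and Ottazzi on connected, locally compact metric spaces with transitive isometry group.

First, we approximate such a space by a metric Lie group, using the Hausdorff distance. Next, we show that a homogeneous metric manifold is homeomorphically roughly isometric to the product of a simply connected solvable Lie group and a compact homogeneous space; this is a little more than the original theorem asserts. Third, we derive the classification of solvable Lie groups by their real-shadows from a fixed point argument in projective space. Finally, we characterise the spaces that admit a dilation.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about \emph{homogeneous metric spaces}: connected, locally compact metric spaces on which the isometry group is transitive. Metrics are distance functions, and are always \emph{admissible}, meaning that they induce the given topology; they need not be proper or geodesic. A \emph{metric manifold} is a topological manifold with such a metric, and a \emph{metric Lie group} is a connected Lie group with a left-invariant one.

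\subsection{Background}

Cowling, Kivioja, Le Donne, Nicolussi Golo and Ottazzi \cite{CKLNO} proved four theorems that reduce the study of these spaces to that of Lie groups. Behind their work lie the solution of Hilbert's fifth problem, the nilshadow of Auslander and Green \cite{AG}, and the work of Alekseevski\u\i\ \cite{Al}, Gordon and Wilson \cite{GW1,GW2}, Cornulier \cite{Co} and Jablonski \cite{Ja} on solvable groups. Later accounts of parts of the theory are due to Gordon and Jablonski \cite{GJ}, for simply connected solvable groups, and to Le Donne \cite{LD}, for spaces with dilations.

Our purpose is to prove all four theorems, including their extended forms, more simply. We use no result from the works just cited, only classical structure theory.

\subsection{Main results and contents}

Chapter \ref{sec:prel} lists the classical results that we need. The first two theorems are proved in Chapter \ref{sec:lie}, in more detailed versions.

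\begin{theoremA}
A homogeneous metric space is $(1,\varepsilon)$-quasi-isometric to a metric Lie group for every $\varepsilon>0$. It is also roughly isometric to a contractible metric manifold.
\end{theoremA}

\begin{theoremB}
Every homogeneous metric manifold $(M,d)$ carries an admissible metric $d'$ such that $d-d'$ is bounded and $\Iso(M,d')$ has a closed connected amenable subgroup that is transitive on $M$.
\end{theoremB}

The proof of Theorem B in \cite{CKLNO} analyses a covering group of the isometry group, closures of Levi subgroups, and the position of maximal compact subgroups relative to a Levi decomposition. We bypass all this by choosing one maximal compact subgroup modulo the centre, and by splitting off the compact part of $M$ topologically.

Two Lie groups \emph{may be made isometric} if they are isometric for some admissible left-invariant metrics. A solvable Lie algebra, or a corresponding connected group, is \emph{split-solvable} if every $\ad X$ has real eigenvalues. Given a connected solvable Lie group $G$ and a maximal torus $T$ of $\Aut(G)$, the \emph{real-shadow} of $G$ is the analytic subgroup of $G\rtimes T$ that corresponds to the largest split-solvable ideal. Maximal tori are conjugate, so it is well defined up to isomorphism.

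\begin{theoremC}
Suppose that $G_0$ and $G_1$ are connected solvable Lie groups, with $G_0$ split-solvable. Fix a maximal torus $T$ of $\Aut(G_0)$ and a left-invariant, $T$-invariant metric $d_0$ on $G_0$. These conditions are equivalent:
\begin{enumerate}
\item $G_1$ and $G_0$ may be made isometric;
\item $G_1$, with a suitable left-invariant metric, is isometric to $(G_0,d_0)$;
\item the real-shadow of $G_1$ is isomorphic to $G_0$;
\item $G_1$ embeds in $G_0\rtimes T$ so that each element of $G_0\rtimes T$ is uniquely of the form $gt$, with $g\in G_1$ and $t\in T$;
\item $G_1$ is a twisted version of $G_0$, with twisting homomorphism into $T$.
\end{enumerate}
\end{theoremC}

Condition (v) means that $G_0$, $G_1$ and $T$ are closed subgroups of a Lie group $G_1\cdot T$, in which $G_0$ is normal, and that $G_0=\{g\Phi(g)^{-1}:g\in G_1\}$ for a continuous homomorphism $\Phi\colon G_1\to T$.

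The proof in \cite{CKLNO} rests on Mostow's classification of maximal solvable subalgebras and on the normality of modifications of nilpotent and split-solvable algebras. That in \cite{GJ} rests on the latter and on the Gordon--Wilson theory of standard position. In Chapter \ref{sec:solv} we need none of these, nor the Levi decomposition of the isometry group. We add one torus to the isometry group and apply an elementary fixed point lemma.

A \emph{dilation} is a bijection that multiplies all distances by a constant other than $1$. A metric Lie group is \emph{self-similar} if one of its automorphisms is a dilation.

\begin{theoremD}
A homogeneous metric space with a dilation is isometric to a self-similar Lie group. In a self-similar Lie group, every dilation that fixes the identity is an automorphism.
\end{theoremD}

The requirement that the identity be fixed is tacit in \cite{CKLNO}; it is needed, as $x\mapsto 2x+1$ on $\R$ shows. The proof, in Chapter \ref{sec:dil}, makes no use of growth, amenability or the theory of nilpotent groups. The notes that end Chapters \ref{sec:lie} to \ref{sec:dil} say where the ideas come from.

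\subsection{Notation and conventions}

A map $f$ between metric spaces is a \emph{$(1,\varepsilon)$-quasi-isometry} if it changes distances by at most $\varepsilon$ and every point of the target is within $\varepsilon$ of its image. It is a \emph{rough isometry} if this holds for some $\varepsilon$. Lie groups are second countable, and their Lie algebras are denoted by the matching fraktur letters. We write $H^\circ$ for the identity component of $H$, and $H=G\cdot K$ when $G$ and $K$ are closed subgroups and multiplication $G\times K\to H$ is a homeomorphism.

\section{Preliminaries}\label{sec:prel}

\subsection{Classical results}

Let $M$ be a homogeneous metric space with a base point $o$, and give $\Iso(M)$ the compact-open topology.

\smallskip
\noindent\textbf{(F1)} (van Dantzig and van der Waerden \cite{DW}.) The group $\Iso(M)$ is locally compact and second countable, and acts properly.

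Let $H$ be a closed transitive subgroup and $K_o$ be its compact stabiliser at $o$. By the open mapping theorem for transitive actions, $M=H/K_o$ as topological spaces. Further, $H^\circ$ is transitive, because $H/H^\circ K_o$ is both connected and totally disconnected.

\smallskip
\noindent\textbf{(F2)} (Gleason, Yamabe, Montgomery and Zippin \cite{MZ}.) In a connected locally compact group $H$, each neighbourhood of the identity contains a compact normal subgroup $N$ such that $H/N$ is a Lie group. If $M$ is a manifold, then $\Iso(M)$ is a Lie group.

\smallskip
\noindent\textbf{(F3)} (Cartan, Malcev and Iwasawa; see \cite[Chapter XV]{Ho}.) In a connected Lie group $H$, each compact subgroup lies in a maximal one, and the maximal ones are connected and conjugate. If $K$ is one of them, then $H/K$ is homeomorphic to a euclidean space, and $H\to H/K$ has a continuous section. It follows that the maximal tori of any Lie group are conjugate.

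\smallskip
\noindent\textbf{(F4)} (Levi, Iwasawa and Weyl; see \cite{Kn}.) A connected Lie group is the product of its radical and a semisimple analytic subgroup. A connected semisimple Lie group with a faithful finite dimensional representation has finite centre, and so is the product of a solvable subgroup and a compact subgroup. If a Lie algebra $\fr q$ has an invariant inner product, then it is the sum of its centre and $[\fr q,\fr q]$, and every connected Lie group with Lie algebra $[\fr q,\fr q]$ is compact.

\subsection{Transitive subgroups}

We often use the trivial remark that
\begin{equation}\label{eq:commute}
\text{a map that fixes a point and commutes with a transitive group is the identity.}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $K$ be a compact subgroup of a Lie group $H$, with $M=H/K$ connected, and let $o$ be the point $K$ of $M$.
\begin{enumerate}
\item If $H$ acts effectively, then its Killing form is negative definite on $\fr k$.
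\item If $G$ is an analytic subgroup and $\fr h=\fr g\oplus\fr k$, then the orbit map $g\mapsto go$ is a covering of $M$ by $G$.
\item If a Lie group $G$ maps continuously and injectively into $H$ as a simply transitive subgroup, then its orbit map is a homeomorphism and $H=G\cdot K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging over $K$ gives an $H$-invariant riemannian metric on $M$, and an inner product on $\fr h$ for which $\ad U$ is skew-symmetric whenever $U\in\fr k$. Thus $\operatorname{trace}(\ad U)^2<0$ unless $\ad U=0$. In that case $\exp(\R U)$ commutes with $H^\circ$, and acts trivially by \eqref{eq:commute}. This proves (i).

In (ii), the orbit $Go$ contains a ball about $o$, and hence a ball of the same radius about each of its points. So it is open and closed, and equals $M$. The stabiliser is discrete in $G$.

In (iii), the orbit map is a homeomorphism by the open mapping theorem. Hence the factor $g$ in $h=gk$ depends continuously on $h$.
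\end{proof}

\section{Approximation by Lie groups}\label{sec:lie}

In this chapter, $(M,d)$ is a homogeneous metric space, $H$ is a closed connected transitive subgroup of $\Iso(M,d)$, such as the identity component, and $K_o$ is the stabiliser of $o$ in $H$.

\subsection{Proof of Theorem A}

Given a compact subgroup $K$ of $H$ containing $K_o$, let $X=H/K$ and let $\pi\colon M\to X$ be the projection. Define $d_X(x,y)$ to be the Hausdorff distance between the compact fibres $\pi^{-1}x$ and $\pi^{-1}y$.

\begin{lemma}\label{lem:fibres}
The metric $d_X$ is $H$-invariant and admissible, and
\[
|d_X(\pi p,\pi q)-d(p,q)|\le\diam(Ko)\qquad\forall p,q\in M.
\]
\end{lemma}

\begin{proof}
The fibres are the sets $hKo$, so invariance is clear. They all have diameter $\diam(Ko)$, and the estimate follows from the triangle inequality. Since $d_X(gK,hK)\le\max_{k\in K}d(gko,hko)$, the metric is continuous. Conversely, if $d_X(x_n,x)\to0$, then a point of $\pi^{-1}x$ is the limit of points of $\pi^{-1}x_n$, and so $x_n\to x$.
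\end{proof}

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item For each $\varepsilon>0$, there is a $(1,\varepsilon)$-quasi-isometry from $M$ to a metric Lie group.
\item For a suitable $K$, the space $X$ is a contractible manifold and $\pi$ is a rough isometry. Further, $M$ has an $H$-invariant admissible metric $d_0$ such that $d_0-d$ is bounded and
\[
d_X(x,y)=\min\{d_0(p,q):\pi p=x,\ \pi q=y\}\qquad\forall x,y\in X.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By (F2), there is a compact normal subgroup $N$ such that $H/N$ is a Lie group and $\diam(No)\le\varepsilon/2$. Take $K=NK_o$, so that $Ko=No$. Choose a left-invariant riemannian distance $r$ on $H/N$, and set
\[
\rho(gN,hN)=d_X(gK,hK)+\min\{r(gN,hN),\varepsilon/2\}.
\]
The first term is continuous and the second is an admissible metric, so $\rho$ is an admissible left-invariant metric. Send each $p\in M$ to some $hN$ such that $ho=p$. By Lemma \ref{lem:fibres}, this map changes distances by at most $\varepsilon$, and each $hN$ is within $\varepsilon/2$ of the image of $ho$.

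For (ii), let $K$ instead be the preimage of a maximal compact subgroup of $H/N$ that contains the image of $K_o$. Then $X$ is homeomorphic to a euclidean space by (F3). Put $d_0(p,q)=\max\{d(p,q),d_X(\pi p,\pi q)\}$. The assertions follow from Lemma \ref{lem:fibres}, because the least distance between two fibres is at most their Hausdorff distance.
\end{proof}

\subsection{A decomposition of Lie groups}

The next lemma contains all the structure theory needed for Theorem B.

\begin{lemma}\label{lem:PVK}
Let $H$ be a connected Lie group with centre $Z$, and $K$ be a maximal compact subgroup. Then $H=PVK$, where $P$ is a solvable subgroup, and $V$ is a closed abelian subgroup that commutes with $K$ and contains $Z$, with $V/Z$ compact.
\end{lemma}

\begin{proof}
Let $C$ be a maximal compact subgroup of $H/Z$ that contains the image of $K$. The adjoint representation is faithful on $H/Z$. Hence (F4) writes $H/Z$ as the product of a solvable subgroup and a compact subgroup. After conjugating both, we may suppose that the compact factor lies in $C$. Let $P$ and $Q$ be the preimages in $H$ of the solvable factor and of $C$. Then $P$ is solvable, $H=PQ$ and $K\subseteq Q$.

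Let $V$ be the centre of $Q$. Then $V/Z$ is closed in $C$, and so compact. It remains to see that $Q=VK$.

Since $\Ad(Q)$ is compact, $\fr q$ has an invariant inner product. By (F4), the normal analytic subgroup $Q'$ with Lie algebra $[\fr q,\fr q]$ is compact. Then $KQ'$ is a compact group, so $Q'\subseteq K$. As $C$ is connected, $Q=ZQ^\circ=Z\exp(\fr z)Q'$, where $\fr z$ is the centre of $\fr q$. Finally, $Z\exp(\fr z)\subseteq V$.
\end{proof}

\subsection{Proof of Theorem B}

Now suppose that $M$ is a manifold, so that $H$ is a Lie group. Fix a maximal compact subgroup $K$ containing $K_o$, and define $X$, $\pi$ and $d_X$ as above.

\begin{proposition}\label{prop:X}
There is an admissible metric $d_V$ on $X$ such that $d_V-d_X$ is bounded and some connected, simply connected solvable Lie group $G$ acts simply transitively on $(X,d_V)$ by isometries.
\end{proposition}

\begin{proof}
Take $P$ and $V$ from Lemma \ref{lem:PVK}, and write $V=FZ$, where $F$ is a compact subset of $V$. Since $V$ commutes with $K$, it acts on $X$ on the right, by $(hK)v=hvK$. Elements of $Z$ act in the same way on the right as on the left, and so preserve $d_X$. Thus we may define
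\[
d_V(x,y)=\sup_{v\in V}d_X(xv,yv)=\max_{v\in F}d_X(xv,yv).
\]
This metric is invariant under both $H$ and $V$. It is continuous and at least $d_X$, hence admissible. Since $d_X(x,xv)=d_X(K,vK)$ for all $x$,
\[
d_X\le d_V\le d_X+2\max_{v\in F}d_X(K,vK).
\]

The solvable group $P\times V$ acts on $(X,d_V)$ by isometries, and transitively because $H=PVK$. Let $S$ be the identity component of the closure of its image in $\Iso(X,d_V)$. By (F1) and (F2), this is a transitive solvable Lie group with a compact stabiliser $T$.

Elements of $[\fr s,\fr s]$ are $\ad$-nilpotent, so $[\fr s,\fr s]\cap\fr t=\{0\}$ by Lemma \ref{lem:basic}(i). Choose a complement $\fr g$ of $\fr t$ in $\fr s$ that contains $[\fr s,\fr s]$. It is a subalgebra, and its analytic subgroup $G$ covers $X$ by Lemma \ref{lem:basic}(ii). As $X$ is simply connected, the covering is a homeomorphism.
\end{proof}

\begin{theorem}\label{thm:B}
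There is a homeomorphic rough isometry from $M$ to $G\times Ko$, where $G$ is a simply connected solvable metric Lie group and the product has the sum metric. If $d'$ is the pull-back of this metric, then $\Iso(M,d')$ has a closed connected transitive amenable subgroup $A=G\times\bar K$, where $\bar K$ is compact.

If $M$ is a metric Lie group, then $A$ may be chosen to be simply transitive. If $M$ is contractible, then $A=G$.
\end{theorem}

\begin{proof}
Let $\sigma\colon X\to H$ be a continuous section. The map
\[
p\longmapsto\bigl(\pi p,\ \sigma(\pi p)^{-1}p\bigr)
\]
is a homeomorphism from $M$ to $X\times Ko$, with inverse $(x,y)\mapsto\sigma(x)y$. Equip $X$ with $d_V$ and the compact orbit $Ko$ with $d$, and identify $X$ with $G$. Then $d'-d$ is bounded, by Lemma \ref{lem:fibres} and Proposition \ref{prop:X}.

Let $\bar K$ be the image of $K$ in $\Iso(Ko,d)$. The connected group $A=G\times\bar K$ acts on the product effectively, transitively and isometrically. The action is proper, so $A$ is closed in the isometry group. It is amenable since solvable groups and compact groups are.

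When $M$ is a metric Lie group, take $H$ to be its group of left translations, which is closed by Lemma \ref{lem:basic}(iii). Then $K_o$ is trivial and $A$ is simply transitive. When $M$ is contractible, so is the closed manifold $Ko$, which must therefore be a point.
\end{proof}

Combined with Theorem A, this shows that every homogeneous metric space is roughly isometric to a simply connected solvable metric Lie group.

\subsection{Notes and remarks}

The choice of subgroups in Theorem \ref{thm:A} is that of \cite{CKLNO}; the Hausdorff distance and the truncated riemannian distance replace the pseudometric lemmas and the Busemann metric used there. The device of taking a supremum over right translations by a group that is compact modulo the centre also comes from \cite{CKLNO}. We apply it on $H/K$, where $V$ does act on the right, instead of on $M$. The existence of a simply transitive subgroup of a solvable isometry group of a simply connected manifold is well known; see \cite{GW2}. For the quasi-isometric forerunner of Theorem B, see \cite{Co}.

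For a metric Lie group, \cite{CKLNO} obtains an amenable group with a finite stabiliser, and suggests that a quotient of $\C^n\rtimes(\mathrm{SU}(n)\times\R)$ is not homeomorphically quasi-isometric to an amenable group. That group is itself amenable, so it does not conflict with Theorem \ref{thm:B}.

\section{Solvable groups and their real-shadows}\label{sec:solv}

By Lie's theorem, the eigenvalues in a real representation of a solvable Lie algebra $\fr b$ are given by linear maps $\fr b\to\C$ that vanish on $[\fr b,\fr b]$. Consequently,
\begin{equation}\label{eq:real}
\text{the elements that act with real eigenvalues form an ideal containing }[\fr b,\fr b],
\end{equation}
and the corresponding analytic subgroup acts with positive eigenvalues. For the adjoint representation, this ideal is the largest split-solvable ideal of $\fr b$, since any ideal acts trivially on the quotient by that ideal.

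\subsection{Tori of automorphisms}

We construct the real-shadow of a group $G$ compatibly with any given group that contains $G$.

\begin{lemma}\label{lem:shadow}
Let $G$ be a closed connected solvable subgroup of a connected Lie group $I$. There are a torus $J$ in $\Aut(I)$ that preserves $G$, and a closed connected normal subgroup $R$ of $G\rtimes J$, such that
\[
G\rtimes J=R\rtimes J
\]
and $\fr r$ acts on $\fr i$ with real eigenvalues. If $J$ acts faithfully on $G$, then $R$ is the real-shadow of $G$.
\end{lemma}

\begin{proof}
Take a Cartan subalgebra $\fr c$ of $\fr g$; then $\fr g=\fr c+[\fr g,\fr g]$. As $\fr c$ is nilpotent, $\fr i_\C$ is the direct sum of generalised weight spaces $\fr i^\lambda$ for $\fr c$. For $X\in\fr c$, let $E(X)$ act on $\fr i^\lambda$ as the scalar $\sqrt{-1}\,\Im\lambda(X)$.

Complex conjugation exchanges $\fr i^\lambda$ and $\fr i^{\bar\lambda}$, and $[\fr i^\lambda,\fr i^\mu]\subseteq\fr i^{\lambda+\mu}$, so $E(X)$ is a derivation of $\fr i$. It preserves the $\fr c$-invariant subspace $\fr g$, and annihilates the centre of $\fr i$. The closure $J$ of $\exp E(\fr c)$ is a torus in $\Aut(\fr i)$.

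We check that $J$ acts on $I$. It acts on the universal cover $\tilde I$, and trivially on the identity component $W$ of the centre of $\tilde I$. Being a connected normal subgroup of a simply connected Lie group, $W$ is simply connected, and so is a vector group. For each central $z\in\tilde I$, the map $j\mapsto j(z)z^{-1}$ is a continuous homomorphism from the torus $J$ to $W$, and is therefore trivial. Hence $J$ fixes the centre of $\tilde I$ pointwise, and descends to $I$.

Apply \eqref{eq:real} to the action of $\fr g\rtimes\fr j$ on $\fr i$, and call the resulting ideal $\fr r$ and its analytic subgroup $R$. The ideal contains $[\fr g,\fr g]$. It also contains $X-E(X)$ for all $X\in\fr c$, whose only eigenvalue on $\fr i^\lambda$ is $\Re\lambda(X)$. So $\fr r+\fr j=\fr g\rtimes\fr j$ and $RJ=G\rtimes J$. An element of $R\cap J$ acts semisimply on $\fr i$, with positive eigenvalues of modulus $1$, and so is trivial. Thus multiplication $R\rtimes J\to G\rtimes J$ is a bijective homomorphism of Lie groups, hence an isomorphism.

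If $J$ is faithful on $G$, extend it to a maximal torus $T$ of $\Aut(G)$. The elements of $\fr r$ have real eigenvalues on $\fr g\rtimes\fr t$, while the nonzero elements of $\fr t$ do not. So the largest split-solvable ideal contains $\fr r$ and meets $\fr t$ trivially. As $\dim\fr r=\dim\fr g$, it equals $\fr r$.
\end{proof}

The next lemma allows $J$ to act on the space on which $I$ acts.

\begin{lemma}\label{lem:stab}
Suppose that a connected Lie group $I$ acts on a manifold with compact stabilisers, and has a closed connected solvable subgroup $G$ that is simply transitive. Then each torus $J$ in $\Aut(I)$ preserves the stabiliser of some point.
\end{lemma}

\begin{proof}
Let $L$ be a maximal compact subgroup of $I\rtimes J$ containing $J$. Then $L=L_1\rtimes J$, where $L_1=L\cap I$ is connected. By (F3), $L$ contains a conjugate of any given stabiliser. Since $I\rtimes J=JI$ and $J\subseteq L$, we may conjugate by an element of $I$. Thus $L_1$ contains the stabiliser $K$ of some point.

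Now $I=G\cdot K$, so $K$ is connected and $L_1=(G\cap L_1)\cdot K$. The group $G\cap L_1$ is compact, connected and solvable, hence a torus, and it is simply transitive on $L_1/K$. With an $L_1$-invariant riemannian metric, $L_1/K$ is therefore a flat torus, on which the connected group $L_1$ must act by translations. Hence $[\fr l_1,\fr l_1]\subseteq\fr k$.

As $L$ is compact, the ideal $\fr l_1$ has a complementary ideal in $\fr l$. It follows that $[\fr l,\fr k]\subseteq[\fr l,\fr l_1]=[\fr l_1,\fr l_1]\subseteq\fr k$, and so $J$ normalises $K$.
\end{proof}

\subsection{A fixed point lemma}

\begin{lemma}[After Vinberg \cite{Vi}]\label{lem:fixed}
Let $R$ be a connected solvable Lie group with a finite dimensional real representation in which $\fr r$ has real eigenvalues. Then $R$ fixes a point in each nonempty compact invariant subset $Y$ of the projective space.
\end{lemma}

\begin{proof}
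Write $\fr r=\fr r'\oplus\R X$, where $\fr r'$ is an ideal. By induction on dimension, the set $Y'$ of points of $Y$ fixed by $\exp\fr r'$ is nonempty; it is also compact and $R$-invariant. Take $[w]\in Y'$. The coordinates of $\exp(tX)w$ are linear combinations of functions $t^ke^{\mu t}$ with $\mu$ real, so $[\exp(tX)w]$ converges as $t\to+\infty$. The limit lies in $Y'$ and is fixed by $\exp(\R X)$.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proposition}\label{prop:key}
Suppose that a connected solvable Lie group $G$ and a connected split-solvable Lie group $S$ may be made isometric. Then $S$ is isomorphic to the real-shadow of $G$, and there is a torus $J$ in $\Aut(S)$ such that $G$ embeds in $S\rtimes J$ with $S\rtimes J=G\cdot J$.
\end{proposition}

\begin{proof}
Let $M$ be the common metric manifold, $n$ be its dimension, and $I=\Iso(M)^\circ$. Then $G$ and $S$ are closed simply transitive subgroups of the Lie group $I$.

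\emph{Step 1: the real-shadow acts on $M$.}
Take $J$ and $R$ from Lemma \ref{lem:shadow}. By Lemma \ref{lem:stab}, $J$ preserves the stabiliser $K$ of a point $o$. So $I\rtimes J$ acts on $M=I/K$, with compact stabiliser $K\rtimes J$. Let $H$ be its quotient by the kernel of this action, and $L$ be the stabiliser of $o$ in $H$.

If $j\in J$ acts trivially on $M$, then $j(h)$ and $h$ act in the same way for all $h\in I$, so $j$ is trivial. Hence $G\rtimes J=R\rtimes J$ embeds in $H$, and $R$ is simply transitive on $M$. By \eqref{eq:commute}, $J$ acts faithfully on both $G$ and $R$. In particular, $R$ is the real-shadow of $G$. It now suffices to show that $R$ is conjugate to $S$ in $H$.

\emph{Step 2: $R$ normalises a conjugate of $S$.}
The algebra $\fr r$ has real eigenvalues on $\fr i$ and acts trivially on $(\fr i\rtimes\fr j)/\fr i$. So it has real eigenvalues on $\fr h$ and on $\bigwedge^n\fr h$. Since $H=LS$, the $H$-orbit of the line $\bigwedge^n\fr s$ is an $L$-orbit, and is compact. By Lemma \ref{lem:fixed}, $R$ normalises a conjugate of $S$, which we rename $S$.

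\emph{Step 3: $R=S$.}
The subalgebra $\fr b=\fr r+\fr s$ is solvable. The elements of $\fr r$ have real eigenvalues on $\fr b$, and so do those of the split-solvable ideal $\fr s$. By \eqref{eq:real}, $\fr b$ is split-solvable. If $U\in\fr b\cap\fr l$, then $\ad U$ is also semisimple with imaginary eigenvalues, so it vanishes on $\fr b$. Then $\exp(\R U)$ commutes with $R$ and fixes $o$, and $U=0$ by \eqref{eq:commute}. Therefore $\dim\fr b\le n=\dim\fr r=\dim\fr s$, and $\fr r=\fr s$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Condition (iv) says that $G_1$ embeds in $G_0\rtimes T$ so as to act simply transitively on $G_0=(G_0\rtimes T)/T$. Thus (i) implies (iii) and (iv), by Proposition \ref{prop:key}, after conjugating $J$ into $T$.

Assume (iv). The group $G_0\rtimes T$ preserves $d_0$, and pulling $d_0$ back by the orbit map of $G_1$ gives (ii), by Lemma \ref{lem:basic}(iii). Taking $\Phi$ to be the projection from $G_1$ to $T$ gives (v). Evidently (ii) implies (i).

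Finally, under either (iii) or (v), the groups $G_0$ and $G_1$ both act simply transitively on the quotient of some Lie group by a compact subgroup. For (v) this is immediate from the definition, and for (iii) it follows from Lemma \ref{lem:shadow} with $I=G=G_1$. An invariant riemannian distance on the quotient then gives (i).
\end{proof}

\begin{corollary}
Connected solvable Lie groups $G_1$ and $G_2$ may be made isometric exactly when they have isomorphic real-shadows.
\end{corollary}

\begin{proof}
If both have real-shadow $G_0$, then both may be made isometric to $(G_0,d_0)$. Conversely, suppose that both act simply transitively by isometries on $M$. Step 1 above, which does not involve $S$, applies with $G=G_1$. It puts the real-shadow $R$ of $G_1$ and the group $G_2$ into a group $H$ with compact stabilisers, both as simply transitive subgroups. So $G_2$ and $R$ may be made isometric, and Theorem C applies.
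\end{proof}

\subsection{Notes and remarks}

Removing the imaginary parts of the weights of a Cartan subalgebra is the standard construction of shadows; see \cite{CKLNO} for its history. In Lemma \ref{lem:shadow} we carry it out on the ambient group. The idea of enlarging the isometry group until it contains a transitive split-solvable group appears in \cite{Ja}, for simply connected unimodular groups, where it relies on \cite{GW2}.

Steps 2 and 3 prove a form of Alekseevski\u\i's theorem \cite{Al} on the conjugacy of polar factorisations. They follow the pattern of Vinberg's proof \cite{Vi} that maximal triangular subgroups are conjugate; see also Mostow \cite{Mo}. What we add is that, given Lemmas \ref{lem:shadow} and \ref{lem:stab}, this argument yields the whole of Theorem C, for groups that need not be simply connected.

\section{Spaces with dilations}\label{sec:dil}

Let $\delta$ be a dilation of a homogeneous metric space $M$. Inverting $\delta$ if necessary, we suppose that it shrinks distances. All sufficiently small closed balls are compact, uniformly by homogeneity, so $M$ is complete and $\delta$ fixes a point $o$. Let $H=\Iso(M)^\circ$, and let $K$ be the stabiliser of $o$ in $H$. The automorphism $\alpha(h)=\delta h\delta^{-1}$ of $H$ preserves $K$, and
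\[
\alpha(h)o=\delta(ho)\qquad\forall h\in H.
\]

\subsection{The contracted subalgebra}

\begin{lemma}
The group $H$ is a Lie group.
\end{lemma}

\begin{proof}
Take a compact normal subgroup $N$ such that $H/N$ is a Lie group, and let $C$ be the preimage of a maximal compact subgroup of $H/N$. Every compact normal subgroup of $H$ lies in $C$, by maximality. Hence the sets $\delta^{-n}(No)=\alpha^{-n}(N)o$ all lie in the bounded set $Co$, which forces $No=\{o\}$. Being normal, $N$ then fixes every point, and is trivial.
\end{proof}

Let $a$ be the differential of $\alpha$, and let $\fr m$ be the orthogonal complement of $\fr k$ for the Killing form $B$ of $\fr h$. By Lemma \ref{lem:basic}(i), $\fr h=\fr m\oplus\fr k$. The subspace $\fr m$ is invariant under every automorphism that preserves $\fr k$, and in particular under $a$.

\begin{lemma}\label{lem:contract}
Every $a$-invariant complement $\fr w$ of $\fr k$ in $\fr h$ is equal to the subalgebra
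\[
\fr u=\{X\in\fr h:a^nX\to0\text{ as }n\to+\infty\}.
\]
In particular, $\fr m=\fr u$.
\end{lemma}

\begin{proof}
The map $\varphi(X)=\exp(X)o$ satisfies $\varphi\circ a=\delta\circ\varphi$. It sends some open neighbourhood $W$ of $0$ in $\fr w$ homeomorphically onto a neighbourhood of $o$. Choose an open ball $D$ about $o$ contained in $\varphi(W\cap a^{-1}W)$, and let $W'=W\cap\varphi^{-1}D$.

Since $\delta D\subseteq D$, we have $aW'\subseteq W'$. If $X\in W'$, then $\varphi(a^nX)=\delta^n\varphi(X)\to o$, and so $a^nX\to0$. By linearity, $\fr w\subseteq\fr u$.

On the other hand, $B(X,X)=B(a^nX,a^nX)\to0$ for all $X\in\fr u$. Thus $\fr u\cap\fr k=\{0\}$, and $\fr w=\fr u$.
\end{proof}

\subsection{Proof of Theorem D}

Let $G$ be the analytic subgroup with Lie algebra $\fr m=\fr u$. By Lemma \ref{lem:basic}(ii), $G$ covers $M$, so its stabiliser $\Gamma$ is discrete in $G$. The group $G$ is generated by $\exp\fr u$, so $\alpha^n(g)\to e$ in $G$ for all $g\in G$. As $\alpha$ preserves $\Gamma$, each $g\in\Gamma$ satisfies $\alpha^n(g)=e$ for large $n$. Hence $\Gamma$ is trivial.

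The orbit map is therefore a homeomorphism from $G$ to $M$. It carries the metric of $M$ to an admissible left-invariant metric on $G$, and the dilation $\delta$ to the automorphism $\alpha|_G$. This proves the first assertion.

For the second, suppose that $M$ is itself a self-similar Lie group $G'$, and take $\delta$ to be an automorphic dilation, so that $o=e$. The left translations form a subgroup of $H$ that is preserved by $\alpha$, and $\fr h=\fr g'\oplus\fr k$. By Lemma \ref{lem:contract}, $\fr g'=\fr m$.

Now let $\eta$ be any dilation that fixes $e$. Conjugation by $\eta$ preserves $H$ and $K$, and so preserves $\fr m$ and $G'$. It thus takes left translation by $g$ to a left translation, which must be by $\eta(g)$, as we see by evaluating at $e$. That is, $\eta(gx)=\eta(g)\eta(x)$ for all $g,x\in G'$. \qed

\subsection{Notes and remarks}

The ingredients of this chapter are known. The elimination of compact normal subgroups and the use of the Killing complement are in \cite{CKLNO}, and the decomposition $H=GK$ is a case of a theorem of Hazod and Siebert \cite{HS} on automorphisms that contract modulo a compact subgroup. Le Donne \cite{LD} gives a later proof, which also identifies $G$ with the nilradical of the isometry group, and we claim no priority over it.

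The gain over \cite{CKLNO} comes from Lemma \ref{lem:contract}. It shows directly that $\fr m$ is a subalgebra, which is derived there from polynomial growth and amenability. It also gives the second half of Theorem D, for which \cite{CKLNO} appeals to Siebert \cite{Si} and to Kivioja and Le Donne \cite{KL}.

\end{document}
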